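# Linear Approximation and the Central Limit Theorem for Locally Optimal Submatrices of Gaussian Random Matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Iterative searches for large average submatrices of a data matrix stop at submatrices that no exchange of rows, and no exchange of columns, can improve. Bhamidi, Dey and Nobel proved that the number $L_n(k)$ of such $k\times k$ submatrices of an $n\times n$ Gaussian matrix is asymptotically normal for fixed $k$. We give a short, self-contained proof. For $k\ge2$ we show that $L_n(k)$ is, up to a negligible error, a sum of $n^2$ i.i.d. random variables, one for each entry of the matrix. The Wasserstein rate improves to $n^{-(k-1)/(2k+2)}$, up to logarithmic factors. For $k=1$ the count is distributed as a sum of independent Bernoulli variables, which gives the rate $n^{-1/2}$.

## 1. Introduction

Submatrices with a large average are among the simplest patterns sought in a data matrix. In gene expression data, for example, they point to groups of genes that are jointly active in groups of samples. Exhaustive search is impractical, so the LAS algorithm [15] alternates between choosing the best $k$ rows for the current columns and the best $k$ columns for the current rows. Its fixed points are called locally optimal. Their number $L_n(k)$ in an $n\times n$ matrix of Gaussian noise measures how rugged the search problem is when there is no signal.

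The principal result of Bhamidi, Dey and Nobel [2] is a central limit theorem for $L_n(k)$, with a rate in the Wasserstein distance. They treat $L_n(k)$ as a sum of indicators indexed by submatrices. Every one of these indicators interacts with every other, and they develop a variant of Stein's method to handle the dependence.

In this paper we decompose $L_n(k)$ over the entries of the matrix, which are independent. For $k\ge2$ we find a function $g$ such that
$$
L_n(k)-\mathbb E L_n(k)=\sum_{i,j=1}^n g(w_{ij})+\text{a remainder of smaller order in }L^2 .
$$
The central limit theorem then follows from the classical one.

Two observations make the argument short. First, a set of $k$ rows supports at most one local optimum. The remainder can therefore be bounded by counting sets of $k$ entries with a large sum in a single row or column, and we never estimate how two overlapping submatrices are jointly distributed. Second, an entry of a suitable large size destroys more local optima than it creates. This bounds the variance of the sum from below through a first moment calculation.

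### 1.1. Outline of the Paper

Section 2 states the results and relates them to earlier work. Section 3 contains Gaussian tail bounds, two general inequalities and a truncation of $L_n(k)$. The linear approximation is proved in Section 4, and the central limit theorem in Section 5.

## 2. Statement and Discussion of Principal Results

### 2.1. Basic Definitions and Notation

Fix $k\ge1$ and let $[n]=\{1,\dots,n\}$. Let $\mathbf W=(w_{ij})_{i,j\in[n]}$ have independent standard normal entries, and let $Z$ denote a standard normal variable. Elements $e,f$ of $[n]^2$ are called *cells*. The letters $I,I',J,J'$ always denote $k$-element subsets of $[n]$.

A *segment* is a set of cells of the form $I\times\{j\}$ (a column segment) or $\{i\}\times J$ (a row segment). The corresponding sums are
$$
w(I,j)=\sum_{i\in I}w_{ij},\qquad w(i,J)=\sum_{j\in J}w_{ij}.
$$

We write $x_n\lesssim y_n$, or $y_n\gtrsim x_n$, if $x_n\le(\log n)^Cy_n$ for all $n\ge n_0$, where $C$ and $n_0$ depend only on $k$. The Wasserstein distance $d_{\mathcal W}(X,Y)$ is the supremum of $|\mathbb E\varphi(X)-\mathbb E\varphi(Y)|$ over 1-Lipschitz functions $\varphi$.

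### 2.2. The Number of Local Optima

**Definition 2.1.** The submatrix indexed by $I\times J$ is *locally optimal* if
$$
\min_{i\in I}w(i,J)\ge\max_{i\notin I}w(i,J)\quad\text{and}\quad\min_{j\in J}w(I,j)\ge\max_{j\notin J}w(I,j).
$$
The number of such submatrices is denoted by $L_n(k)$.

Our first result describes the fluctuations of $L_n(k)$.

**Theorem 2.2 (Linear approximation).** *Fix $k\ge2$. There are bounded functions $g=g_{n,k}$ with $\mathbb Eg(Z)=0$ such that $H=\sum_{i,j}g(w_{ij})$ and $s^2=\operatorname{Var}H$ satisfy*

(a) $n^{2k^2/(k+1)}\lesssim s^2\lesssim n^{2k^2/(k+1)}$;

(b) $n^2\,\mathbb E|g(Z)|^3\lesssim n^{-1/2}s^3$;

(c) $\operatorname{Var}(L_n(k)-H)\lesssim n^{-(k-1)/(k+1)}s^2$.

**Theorem 2.3 (Central limit theorem).** *Fix $k\ge1$ and let*
$$
\tilde L_n(k)=\frac{L_n(k)-\mathbb EL_n(k)}{\sqrt{\operatorname{Var}L_n(k)}}.
$$
*Then $d_{\mathcal W}(\tilde L_n(1),Z)\le4n^{-1/2}$ for $n\ge2$, and*
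$$
d_{\mathcal W}(\tilde L_n(k),Z)\lesssim n^{-\frac{k-1}{2(k+1)}}\qquad\text{for }k\ge2 .
$$
*In particular, $\tilde L_n(k)$ converges in distribution to $Z$.*

**Remarks.** Theorem 2.10 of [2] (we use the numbering of the arXiv version) gives the bound $c_1n^{-1/2}$ for $k=1$, and
$$
n^{-\frac{2(k-1)}{(k+1)(k^2+2k-1)}+O(\log\log n/\log n)}\qquad\text{for }k\ge2 .
$$
Theorem 2.3 implies this, because $(\log n)^C=n^{C\log\log n/\log n}$ and our exponent is larger by the factor $(k^2+2k-1)/4$. For $k=2$ the exponent rises from $2/21$ to $1/6$. As $k$ grows it tends to $1/2$ rather than to $0$.

Theorem 2.2 also gives $\operatorname{Var}L_n(k)$ up to logarithmic factors. We neither use nor reprove the finer mean and variance asymptotics of [2].

### 2.3. Discussion

**2.3.1. Large average submatrices.** Globally optimal submatrices are studied in [16] and [2]. Gamarnik and Li [7] determine the value reached by the LAS algorithm and bound its number of steps. A tensor version of the problem appears in [11].

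For $k\ge2$, the only earlier proof of the central limit theorem that we know is the one in [2]. It has three stages: a structure theorem for a locally optimal submatrix, a six-case analysis of the variance, and a Stein argument involving triples of submatrices. None of these is needed here.

We do take three ideas from Section 6 of [2]. That section uses the uniqueness of the local optimum on a given row set, and it deletes rows and columns to gain independence. It also traces the variance to a large row crossing a large column. The value of the crossing entry, computed in the heuristic after Lemma 6.1 there, suggested the test event in our Lemma 4.2.

**2.3.2. The projection method.** Approximating a statistic by a sum of functions of single coordinates goes back to Hoeffding [12] and Hájek [9]. We bound the error with a known second order form of the Efron–Stein inequality [6]; see [13], [3] and [4]. Interactions between pairs of coordinates also underlie Chatterjee's approach to normal approximation [5]. What is new here is that the projection captures $L_n(k)$, together with the estimates in Section 4 that show it.

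**2.3.3. The case $k=1$.** In [2] this case is deduced from a theorem of Baldi, Rinott and Stein [1]. The variable $L_n(1)$ also counts the pure Nash equilibria of a random coordination game, and its exact law was found by Roberts [14]. For completeness we compute its generating function and apply the classical real-zeros argument, as used by Harper [10].

**2.3.4. Open questions.** We do not know whether the rate in Theorem 2.3 is sharp for $k\ge2$. It would also be interesting to know how fast $k$ may grow with $n$ before the linear approximation fails.

## 3. Preliminary Results

In Sections 3 and 4 we assume that $k\ge2$ and that $n$ is large.

### 3.1. Gaussian tail bounds

Define two nearby levels
$$
t=\sqrt{2k(\log n-3\log\log n)}\ <\ u=\sqrt{2k\log n}.
$$
For constants $\alpha,v>0$ and $\beta\ge0$ depending only on $k$,
$$
\mathbb P\big(\sqrt v\,Z>\alpha t\big)\le\exp\big(-\alpha^2t^2/(2v)\big)\lesssim n^{-k\alpha^2/v},\tag{3.1}
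$$
$$
\mathbb P\Big(\alpha u+\frac\beta u<Z\le\alpha u+\frac{\beta+1}u\Big)\gtrsim n^{-k\alpha^2}.\tag{3.2}
$$
The second bound holds because the interval has length $1/u$ and the normal density on it is at least a constant times $\exp(-\alpha^2u^2/2)$.

Call a segment *heavy* if its sum exceeds $t$, and let $p$ be the probability of this event. Since $\mathbb P(Z>x)\sim\exp(-x^2/2)/(x\sqrt{2\pi})$,
$$
(\log n)^2/n\le p\le(\log n)^3/n.\tag{3.3}
$$
If two segments share $r$ cells, the total of their two sums has variance $2(k+r)$. So (3.1) with $\alpha=2$ gives
$$
\mathbb P(\text{both are heavy})\lesssim q_r:=n^{-2k/(k+r)}.\tag{3.4}
$$

### 3.2. Normal approximation and projection

We quote the classical $L^1$ Berry–Esseen bound, with the constant obtained in [8].

**Lemma 3.1.** *Let $\xi_1,\dots,\xi_N$ be independent and centered, with $s^2=\sum_l\mathbb E\xi_l^2\in(0,\infty)$. Then*
$$
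d_{\mathcal W}\Big(s^{-1}\sum_l\xi_l,\ Z\Big)\le s^{-3}\sum_l\mathbb E|\xi_l|^3 .
$$

Let $\mathbf W'$ be an independent copy of $\mathbf W$. For distinct cells $e,f$, form $\mathbf W^e$, $\mathbf W^f$ and $\mathbf W^{ef}$ from $\mathbf W$ by substituting the entries of $\mathbf W'$ in the indicated cells. For a function $F$ of the matrix, put
$$
\Delta_{ef}F=F(\mathbf W)-F(\mathbf W^e)-F(\mathbf W^f)+F(\mathbf W^{ef}).
$$

**Lemma 3.2 (Second order Efron–Stein inequality).** *For bounded measurable $F$,*
$$
\operatorname{Var}\Big(F-\sum_e\mathbb E(F\mid w_e)\Big)\le\sum_{e\ne f}\mathbb E(\Delta_{ef}F)^2 .
$$

*Proof.* Let $\mathbb E_e$ denote integration over $w_e$. These operators are commuting orthogonal projections on $L^2$. Hence the variables
$$
F_T=\prod_{e\in T}(1-\mathbb E_e)\prod_{e\notin T}\mathbb E_e\,F,\qquad T\subseteq[n]^2,
$$
are orthogonal and sum to $F$. Since $F_\emptyset=\mathbb EF$ and $F_{\{e\}}=\mathbb E(F\mid w_e)-\mathbb EF$, the variance in question equals $\sum_{|T|\ge2}\mathbb EF_T^2$. Moreover,
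$$
\mathbb E(\Delta_{ef}F\mid\mathbf W)=(1-\mathbb E_e)(1-\mathbb E_f)F=\sum_{T\ni e,f}F_T .
$$
By Jensen's inequality, $\sum_{T\ni e,f}\mathbb EF_T^2\le\mathbb E(\Delta_{ef}F)^2$. Now sum over $e\ne f$. ∎

### 3.3. Truncation

Write $x\vee t=\max\{x,t\}$. Let $X_{I,J}$ be the indicator that
$$
\min_{i\in I}\big(w(i,J)\vee t\big)>\max_{i\notin I}\big(w(i,J)\vee t\big)
\quad\text{and}\quad
\min_{j\in J}\big(w(I,j)\vee t\big)>\max_{j\notin J}\big(w(I,j)\vee t\big).
$$
From now on, $F=\sum_{I,J}X_{I,J}$. The definition applies to any real matrix with more than $k$ rows and columns, and it has four immediate consequences.

- **(P1)** For each $I$, at most one $J$ has $X_{I,J}=1$. The same holds with $I$ and $J$ interchanged.
- **(P2)** If $X_{I,J}=1$, all $2k$ segments contained in $I\times J$ are heavy.
- **(P3)** $X_{I,J}$ depends only on the numbers $w(i,J)\vee t$ and $w(I,j)\vee t$, as $i$ and $j$ range over all rows and columns.
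- **(P4)** Deleting a row outside $I$ or a column outside $J$ cannot decrease $X_{I,J}$.

**Lemma 3.3.** $\mathbb E(L_n(k)-F)^2\to0$.

*Proof.* Almost surely, distinct segments have distinct sums. In that case $L_n(k)=F$ provided that every $I$ has at least $k$ heavy segments $I\times\{j\}$ and every $J$ has at least $k$ heavy segments $\{i\}\times J$. By (3.3), this condition fails with probability at most
$$
2\binom nk\binom n{k-1}(1-p)^{n-k+1}\le2n^{2k}\exp\big(-(\log n)^2/2\big).
$$
Since $|L_n(k)-F|\le n^{2k}$, the lemma follows. ∎

## 4. Variance Bounds and Linear Approximation

Let $g(x)=\mathbb E(F\mid w_{11}=x)-\mathbb EF$. As $F$ is invariant under permutations of rows and of columns, $\mathbb E(F\mid w_e)-\mathbb EF=g(w_e)$ for every cell $e$. We prove Theorem 2.2 for this $g$.

### 4.1. The effect of one entry

**Lemma 4.1.** *For $m=2,3$ we have $\mathbb E|g(Z)|^m\lesssim n^{m(k-1)-mk/(k+m-1)}$.*

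*Proof.* Compare $\mathbf W$ with the matrix obtained by replacing $w_{11}$ with $x$. If $X_{I,J}$ differs between them, then by (P3) one of the segments $I\times\{1\}$ and $\{1\}\times J$ contains $(1,1)$ and is heavy in one of the two matrices. By (P1), each such segment accounts for at most two pairs $(I,J)$. At most $2n^{k-1}$ segments contain $(1,1)$, so taking expectations gives
$$
|g(x)|\le4n^{k-1}(h(x)+p),\qquad\text{where }h(x)=\mathbb P\big(x+\sqrt{k-1}\,Z>t\big).
$$
Since $p=\mathbb Eh(Z)$, we get $\|g(Z)\|_m\le8n^{k-1}\|h(Z)\|_m$.

Let $Z_1,\dots,Z_m$ be independent copies of $Z$. Then $\mathbb Eh(Z)^m$ is the probability that all $m$ variables $Z+\sqrt{k-1}\,Z_l$ exceed $t$. Their total has variance $m(k+m-1)$, so (3.1) with $\alpha=m$ gives $\mathbb Eh(Z)^m\lesssim n^{-mk/(k+m-1)}$. ∎

The next lemma shows that the bound for $m=2$ is sharp up to logarithmic factors.

**Lemma 4.2.** $\mathbb Eg(Z)^2\gtrsim n^{2k-2}q_1$.

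*Proof.* Put $\kappa=(k+1)^{-2}$ and $A=\{w_{11}>2t/(k+1)\}$. By (3.1), $\mathbb P(A)\lesssim n^{-4k\kappa}$. By the Cauchy–Schwarz inequality,
$$
\operatorname{Cov}(F,\mathbf 1_A)^2=\big(\mathbb E[g(w_{11})\mathbf 1_A]\big)^2\le\mathbb P(A)\,\mathbb Eg(Z)^2.\tag{4.1}
$$
We estimate $\operatorname{Cov}(X_{I,J},\mathbf 1_A)$ for each pair $(I,J)$. It vanishes if $1\notin I\cup J$, by (P3).

**Case 1: exactly one of $I,J$ contains $1$.** By symmetry, suppose that $1\in I$ and $1\notin J$. Let $Y$ be the value of $X_{I,J}$ after column 1 is deleted. Then $X_{I,J}=Y-\mathbf 1_B$, where
$$
B=\Big\{Y=1,\ w(I,1)\ge\min_{j\in J}w(I,j)\Big\}
$$
is the event that column 1 destroys the optimum. As $Y$ is independent of $A$,
$$
-\operatorname{Cov}(X_{I,J},\mathbf 1_A)=\mathbb P(A\cap B)-\mathbb P(A)\mathbb P(B).
$$
On $B$, the $k+1$ disjoint segments $I\times\{j\}$ with $j\in J\cup\{1\}$ are heavy. Hence
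$$
\mathbb P(A)\mathbb P(B)\le\mathbb P(A)\,p^{k+1}\lesssim n^{-k-1-4k\kappa}.
$$
To bound $\mathbb P(A\cap B)$ from below, consider three events:

1. Every entry in $I\times J$ lies in $(u/k,\ u/k+1/u]$.
2. $w(i,J)\le u$ for all $i\notin I$, and $w(I,j)\le u$ for all $j\notin J\cup\{1\}$.
3. $w_{11}>2u/(k+1)+1/u$, and $w_{i1}>u/(k+1)+1/u$ for all $i\in I\setminus\{1\}$.

The first event puts all row and column sums of $I\times J$ in $(u,u+k/u]$. Together with the second, it gives $Y=1$. The third implies both $A$ and $w(I,1)>u+k/u$. So the three events together imply $A\cap B$.

They involve disjoint sets of cells and are therefore independent. By (3.2), the first has probability $\gtrsim(n^{-1/k})^{k^2}=n^{-k}$, and the third has probability
$$
\gtrsim n^{-4k\kappa-(k-1)k\kappa}=n^{-1-(k-1)\kappa}.
$$
The second concerns fewer than $2n$ disjoint segments, each of which has sum above $u$ with probability at most $1/n$. Its probability is thus at least $(1-1/n)^{2n}\ge1/16$.

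It follows that $\mathbb P(A\cap B)\gtrsim n^{-k-1-(k-1)\kappa}$. This exceeds $\mathbb P(A)\mathbb P(B)$ by a positive power of $n$, so
$$
-\operatorname{Cov}(X_{I,J},\mathbf 1_A)\gtrsim n^{-k-1-(k-1)\kappa}.\tag{4.2}
$$

**Case 2: both $I$ and $J$ contain $1$.** We may take $I=J=[k]$. Let $R_i$ and $C_i$ be the row and column sums of this submatrix, and set
$$
G=2w_{11}+\sum_{i=2}^k(w_{1i}+w_{i1})+\frac k{k-1}\sum_{i,j=2}^kw_{ij}.
$$
This is a centered normal variable with variance $v=4+2(k-1)+k^2=(k+1)^2+1$. Comparing coefficients shows that
$$
(k-1)G=k\,w_{11}+\frac{k-2}2(R_1+C_1)+\frac k2\sum_{i=2}^k(R_i+C_i).
$$
All coefficients on the right are nonnegative. So on $A\cap\{X_{I,J}=1\}$, property (P2) gives
$$
G>\frac t{k-1}\Big(\frac{2k}{k+1}+k-2+k(k-1)\Big)=\frac{vt}{k+1}.
$$
By (3.1),
$$
\operatorname{Cov}(X_{I,J},\mathbf 1_A)\le\mathbb P\big(A\cap\{X_{I,J}=1\}\big)\lesssim n^{-kv\kappa}=n^{-k-k\kappa}.\tag{4.3}
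$$

**Summation.** Case 1 covers $2\binom{n-1}{k-1}\binom{n-1}k\gtrsim n^{2k-1}$ pairs. By (4.2), they contribute $\gtrsim n^{k-2-(k-1)\kappa}$ to $-\operatorname{Cov}(F,\mathbf 1_A)$. Case 2 covers at most $n^{2k-2}$ pairs. By (4.3), they offset this by an amount $\lesssim n^{k-2-k\kappa}$, whose exponent is smaller by $\kappa$. Therefore
$$
-\operatorname{Cov}(F,\mathbf 1_A)\gtrsim n^{k-2-(k-1)\kappa}.
$$
Now (4.1) yields
$$
\mathbb Eg(Z)^2\gtrsim n^{2k-4-2(k-1)\kappa+4k\kappa}=n^{2k-4+2/(k+1)}=n^{2k-2}q_1.\qquad∎
$$

### 4.2. The interaction of two entries

**Lemma 4.3.** $\displaystyle\sum_{e\ne f}\mathbb E(\Delta_{ef}F)^2\lesssim n^{2k+1}q_1^2$.

*Proof.* Fix distinct cells $e=(a,b)$ and $f=(c,d)$, and call $\mathbf W,\mathbf W^e,\mathbf W^f,\mathbf W^{ef}$ the four *versions*. A segment is *marked* if it is heavy in some version. Let $\chi(I,j)$ and $\chi(i,J)$ be the indicators that the corresponding segments are marked.

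The mark of a segment depends only on the entries of $\mathbf W$ and $\mathbf W'$ in that segment. All marked segments are heavy in one common version, namely the one with the larger value at both $e$ and $f$. By a union bound over the versions, a segment is marked with probability at most $4p$, and two segments sharing $r$ cells are both marked with probability $\lesssim q_r$.

**Step 1: a pointwise bound.** Suppose that $\Delta_{ef}X_{I,J}\ne0$. Then $e$ lies in a marked segment of the form $I\times\{j\}$ or $\{i\}\times J$. Otherwise, by (P3), resampling $e$ would have no effect on $X_{I,J}$ for either value at $f$. The same holds for $f$. Also, $X_{I,J}=1$ in some version, so by (P2) every segment inside $I\times J$ is marked.

Consequently one of the following holds:

- (i) $a,c\in I$ and $\chi(I,b)=\chi(I,d)=1$;
- (ii) $b,d\in J$ and $\chi(a,J)=\chi(c,J)=1$;
- (iii) $a\in I$, $c\notin I$, $d\in J$, $b\notin J$, and $\chi(I,b)=\chi(c,J)=1$;
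- (iv) statement (iii) with $e$ and $f$ interchanged.

Indeed, two column segments give (i), and two row segments give (ii). Suppose that $e$ lies in a marked column segment and $f$ in a marked row segment, so that $a\in I$ and $d\in J$. If $c\in I$, then (i) holds, because $I\times\{d\}$ lies inside $I\times J$. Likewise, if $b\in J$, then (ii) holds. What remains is (iii), and the opposite arrangement leads to (iv).

For $c\notin I$ and $b\notin J$, let $Y_{I,J}$ be the value of $X_{I,J}$ after row $c$ and column $b$ are deleted. The deletion removes both $e$ and $f$, so $Y_{I,J}$ is the same in all versions. Define
$$
U_{ef}=\sum_{I\ni a,c}\chi(I,b)\chi(I,d),\qquad
V_{ef}=\sum_{\substack{I\ni a\\ I\not\ni c}}\ \sum_{\substack{J\ni d\\ J\not\ni b}}Y_{I,J}\,\chi(I,b)\,\chi(c,J),
$$
and let $U'_{ef}$ be the analogue of $U_{ef}$ for row segments.

In each version, the sum of $X_{I,J}$ over pairs of type (i) is at most $U_{ef}$, by (P1). The sum over pairs of type (iii) is at most $V_{ef}$, by (P4). Hence
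$$
|\Delta_{ef}F|\le4\,(U_{ef}+U'_{ef}+V_{ef}+V_{fe}).
$$
By symmetry, it suffices to bound $\sum\mathbb EU_{ef}^2$ and $\sum\mathbb EV_{ef}^2$.

**Step 2: second moments.** There are $O(n^{2k-r})$ pairs $(I,I')$ with $|I\cap I'|=r$. Such a pair appears in the expansion of $U_{ef}^2$ only if $a,c\in I\cap I'$, which leaves at most $k^2$ choices of $(a,c)$.

If $b\ne d$, the two columns are independent, so the term has expectation $\lesssim q_r^2$. If $b=d$, its expectation is $\lesssim q_r$, and $r\ge2$ because $a\ne c$. Summing over $b$ and $d$ gives
$$
\sum_{e\ne f}\mathbb EU_{ef}^2\lesssim\sum_{r=1}^kn^{2k+2-r}q_r^2+\sum_{r=2}^kn^{2k+1-r}q_r.\tag{4.4}
$$

In $V_{ef}$, the three families $\{Y_{I,J}\}$, $\{\chi(I,b)\}$ and $\{\chi(c,J)\}$ depend on disjoint sets of cells, so they are independent. We have $\mathbb E[\chi(c,J)\chi(c,J')]\le4p\lesssim n^{-1}$. By (P1) and (P2), we also have
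$$
\sum_{J\ni d,\ J\not\ni b}Y_{I,J}\le\mathbf 1\{w(I,d)>t\}.
$$
Expanding the square and summing over $J$ and $J'$, we obtain
$$
\begin{aligned}
\mathbb EV_{ef}^2&\lesssim\frac1n\sum_{I,I'\ni a}\mathbb E\big[\chi(I,b)\chi(I',b)\big]\ \mathbb P\big(w(I,d)>t,\ w(I',d)>t\big)\\
&\lesssim\frac1n\sum_{I,I'\ni a}q_{|I\cap I'|}^2 .
\end{aligned}
$$
Given $(I,I')$, there are at most $kn^3$ choices of $(a,b,c,d)$. So $\sum_{e\ne f}\mathbb EV_{ef}^2\lesssim\sum_{r=1}^kn^{2k+2-r}q_r^2$, which is the first sum on the right of (4.4).

**Step 3: the largest term.** Since $(k+1)(k+2)\ge6k$, for $r\ge1$ we have
$$
q_{r+1}/q_r=n^{2k/((k+r)(k+r+1))}\le n^{1/3}.
$$
Thus in each sum on the right of (4.4), the first term is the largest. These two terms are
$$
n^{2k+1}q_1^2=n^{2k-3+4/(k+1)}\qquad\text{and}\qquad n^{2k-1}q_2=n^{2k-3+4/(k+2)},
$$
and the former is the larger. ∎

### 4.3. Proof of Theorem 2.2

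We have $s^2=n^2\,\mathbb Eg(Z)^2$ and $n^{2k}q_1=n^{2k^2/(k+1)}$. So part (a) follows from Lemma 4.2 and from Lemma 4.1 with $m=2$.

For part (b), Lemma 4.1 with $m=3$ gives
$$
\frac{n^2\,\mathbb E|g(Z)|^3}{s^3}\lesssim\frac{n^{3k-1-3k/(k+2)}}{n^{3k-3k/(k+1)}}=n^{-1+\frac{3k}{(k+1)(k+2)}}\le n^{-1/2}.
$$

For part (c), Lemmas 3.3, 3.2 and 4.3 give
$$
\operatorname{Var}(L_n(k)-H)\le2\,\mathbb E(L_n(k)-F)^2+2\operatorname{Var}(F-H)\lesssim n^{2k+1}q_1^2\lesssim nq_1\,s^2,
$$
and $nq_1=n^{-(k-1)/(k+1)}$. ∎

## 5. Proof of the Central Limit Theorem

Write $L=L_n(k)$, $\tilde L=\tilde L_n(k)$ and $\sigma^2=\operatorname{Var}L$.

**Case 1: $k\ge2$.** Let $\delta^2=\operatorname{Var}(L-H)$. The triangle inequality in $L^2$ gives $|\sigma-s|\le\delta$. In particular $\sigma>0$ for large $n$, and
$$
\big\|\tilde L-H/s\big\|_2\le\Big|1-\frac\sigma s\Big|+\frac{\|L-\mathbb EL-H\|_2}s\le\frac{2\delta}s .
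$$
By Lemma 3.1 and Theorem 2.2,
$$
d_{\mathcal W}(\tilde L,Z)\le\frac{2\delta}s+\frac{n^2\,\mathbb E|g(Z)|^3}{s^3}\lesssim n^{-\frac{k-1}{2(k+1)}}+n^{-1/2}\lesssim n^{-\frac{k-1}{2(k+1)}}.
$$

**Case 2: $k=1$.** Almost surely, distinct local optima lie in distinct rows and columns. Fix cells $e_1,\dots,e_m$ in distinct rows and columns. Let $D_l$ be the union of the rows and columns through $e_1,\dots,e_l$, so that $|D_l|=l(2n-l)$.

These cells are all locally optimal, with $w_{e_1}<\dots<w_{e_m}$, exactly when $e_l$ carries the largest entry of $D_l$ for every $l$. The conditions with index greater than $l$ are invariant under permutations of the entries in $D_l$. Given those conditions, the $l$-th therefore has probability $1/|D_l|$. Summing over the $(n!/(n-m)!)^2$ ordered choices of cells, we find for $0\le m\le n$ that
$$
\mathbb E\binom Lm=\Big(\frac{n!}{(n-m)!}\Big)^2\prod_{l=1}^m\frac1{l(2n-l)}=\frac{n!}{(2n-1)!}\binom nm\frac{(2n-1-m)!}{(n-m)!}.\tag{5.1}
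$$
Hence, for $y\ne0$,
$$
\mathbb E(1+y)^L=\frac{n!}{(2n-1)!}\,y^nQ(1/y),\qquad\text{where }Q(x)=\frac{d^{n-1}}{dx^{n-1}}\big[x^{n-1}(1+x)^n\big].
$$
By Rolle's theorem $Q$ has only real zeros, and so does the polynomial $\mathbb Ez^L$. The latter has nonnegative coefficients and equals $1$ at $z=1$. It therefore factors as $\prod_l(z+\rho_l)/(1+\rho_l)$ with all $\rho_l\ge0$. Thus $L$ is distributed as a sum of independent Bernoulli variables.

A centered Bernoulli variable $\xi$ satisfies $\mathbb E|\xi|^3\le\mathbb E\xi^2$, so Lemma 3.1 gives $d_{\mathcal W}(\tilde L,Z)\le1/\sigma$. Finally, (5.1) with $m=1,2$ gives
$$
\sigma^2=\frac{n^2(n-1)}{2(2n-1)^2}\ge\frac n{16}\qquad(n\ge2).
$$
This completes the proof of Theorem 2.3. ∎
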